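\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\ex}{\mathrm{ex}}

\title{Vanishing orders and the gap at zero for degree Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi_\ell(F)$ be the $\ell$-degree Tur\'an density of a $k$-uniform hypergraph $F$. Ai, Ding, Liu and Yang proved that $\pi_2(F)=0$ forces $F$ to have a $2$-vanishing order, and Lin and Zhou recently characterized all $F$ with $\pi_\ell(F)=0$.

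Our main result is a sharp quantitative form of this characterization. For all $k>\ell\ge2$, the smallest positive $\ell$-degree Tur\'an density of a $k$-graph on at most $m$ vertices is $2^{-2^{\Theta(m)}}$. The lower bound improves the bound $2^{-2^{O(m^2)}}$ of Lin and Zhou, and the upper bound is attained by an explicit cyclic chain of gadgets.

We also disprove, for every $k>\ell\ge3$, the conjecture of Ai, Ding, Liu and Yang that $\pi_\ell(F)=0$ forces an $\ell$-vanishing order. For $\ell=2$ we strengthen their theorem: an $m$-vertex $k$-graph has a $2$-vanishing order as soon as $\pi_2(F)<c_km^{-(k-2)}$.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an density} $\pi(F)$ of a $k$-uniform hypergraph (or \emph{$k$-graph}) $F$ is the largest asymptotic edge density of an $F$-free $k$-graph. Few of its values are known for $k\ge3$, but its behavior near zero is fully understood. By a theorem of Erd\H{o}s~\cite{Erdos64}, $\pi(F)=0$ if $F$ is $k$-partite, and $\pi(F)\ge k!/k^k$ otherwise. This statement has two parts: it describes the $k$-graphs of density zero, and it measures the gap that separates them from all others. We study the second part under minimum degree conditions.

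\subsection{Zero $\ell$-degree Tur\'an density}

For a $k$-graph $H$ and $S\subseteq V(H)$, the \emph{link} of $S$ is $L_H(S)=\{e\setminus S:S\subseteq e\in E(H)\}$. Let $\delta_\ell(H)$ be the minimum of $|L_H(S)|$ over all $\ell$-sets $S$, and let $\ex_\ell(n,F)$ be the maximum of $\delta_\ell(H)$ over all $F$-free $k$-graphs $H$ on $n$ vertices. For $1\le\ell<k$, the \emph{$\ell$-degree Tur\'an density} of $F$ is
\[
\pi_\ell(F)=\lim_{n\to\infty}\frac{\ex_\ell(n,F)}{\binom{n-\ell}{k-\ell}}.
\]
The limit exists~\cite{LM,MZ}, and $\pi_1=\pi$. Throughout the paper we write $s=k-\ell$.

\begin{defn}[\cite{ADLY}]
A linear order on $V(F)$ is an \emph{$\ell$-vanishing order} of $F$ if every $\ell$-set occupies the same set of positions in all edges that contain it.
\end{defn}

Ai, Ding, Liu and Yang proved the following theorem, whose case $k=3$ comes from~\cite{DLLWY,RRS}, and conjectured that it extends to all larger $\ell$.

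\begin{theorem}[\cite{ADLY}]\label{thm:ADLY}
For $k\ge3$, every $k$-graph $F$ with $\pi_2(F)=0$ has a $2$-vanishing order.
\end{theorem}

\begin{conjecture}[\cite{ADLY}]\label{conj}
For $k>\ell\ge3$, every $k$-graph $F$ with $\pi_\ell(F)=0$ has an $\ell$-vanishing order.
\end{conjecture}

The $3$-graphs with $\pi_2(F)=0$ were subsequently characterized by Yang, Fang and Chen~\cite{YFC} and by King, Piga, Sales and Sch\"ulke~\cite{KPSS}, confirming a conjecture from~\cite{DLLWY}. A sufficient condition for $\pi_{k-1}(F)=0$ is given in~\cite{DHJLL}. Lin and Zhou~\cite{LZ} settled the general case by means of the following notion.

\begin{defn}[\cite{LZ}]\label{def:layered}
An \emph{$s$-layered coloring} of a $k$-graph $F$ consists of a linear order on $V(F)$, a \emph{layer} $\lambda(v)\in\mathbb N$ and a \emph{role} $\rho(v)\in[s]$ for each vertex $v$, and a coloring $\chi$ of the pairs covered by edges, subject to the conditions below. We call $(\lambda(v),\rho(v))$ the \emph{label} of $v$, and we list edges in increasing order.
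\begin{enumerate}[label=\rm(\textbf{L\arabic*})]
\item\label{L1} The labels are lexicographically non-decreasing along the order.
\item\label{L2} Every edge $v_1\dots v_k$ satisfies $\lambda(v_\ell)<\lambda(v_{\ell+1})=\dots=\lambda(v_k)$, and $\rho(v_{\ell+i})=i$ for $i\in[s]$.
\item\label{L3} If $u_1\dots u_k$ and $v_1\dots v_k$ are edges with $\lambda(u_k)=\lambda(v_k)$, then $u_i$ and $v_i$ have the same label for all $i$, and $\chi(u_iu_j)=\chi(v_iv_j)$ for all $i<j$.
\item\label{L4} In every edge $v_1\dots v_k$, the colors $\chi(v_iv_j)$ with $i<j$ and $j>\ell$ are distinct.
\end{enumerate}
\end{defn}

\begin{theorem}[\cite{LZ}]\label{thm:LZ}
For $1\le\ell<k$, a $k$-graph $F$ satisfies $\pi_\ell(F)=0$ if and only if it has an $s$-layered coloring.
\end{theorem}

For $\ell\ge2$, positive values of $\pi_\ell$ can be arbitrarily small. This was shown by Piga and Sch\"ulke~\cite{PS} for $\ell=k-1$ and in~\cite{ADLY} in general; see also~\cite{FC}. The gap at zero therefore depends on the size of $F$, and we define
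\[
g_{k,\ell}(m)=\min\{\pi_\ell(F): F\text{ is a $k$-graph},\ |V(F)|\le m,\ \pi_\ell(F)>0\}.
\]
The proof of Theorem~\ref{thm:LZ} gives $g_{k,\ell}(m)\ge 2^{-2^{O(m^2)}}$. Yang, Fang and Chen~\cite{YFC} obtained the bound $2^{-2^{O(m)}}$ for those $F$ that fail a weaker layering condition involving only vertices, and together with~\cite{DLLWY} this gives $g_{3,2}(m)\ge2^{-2^{O(m)}}$. To our knowledge, no examples of comparably small positive density were known.

\subsection{Our results}

Our main result determines the order of $\log\log(1/g_{k,\ell}(m))$ for all $k>\ell\ge2$.

\begin{theorem}\label{thm:gap}
Let $k>\ell\ge2$ and $s=k-\ell$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{gapa} There is $C=C(k)$ such that every $k$-graph $F$ on at most $m$ vertices with
\[
\pi_\ell(F)<2^{-Cm\ell^{m/s}}
\]
has an $s$-layered coloring, and hence satisfies $\pi_\ell(F)=0$.
\item\label{gapb} For every $d\ge1$, there is a $k$-graph $F$ on $10(s+1)d+\ell-2$ vertices with
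\[
0<\pi_\ell(F)\le2^{-2^{d-1}}.
\]
\end{enumerate}
In particular, $g_{k,\ell}(m)=2^{-2^{\Theta(m)}}$.
\end{theorem}

Equivalently, the least number of vertices of a $k$-graph with $0<\pi_\ell(F)<\varepsilon$ is $\Theta(\log\log(1/\varepsilon))$. Our only use of Theorem~\ref{thm:LZ} is its ``if'' direction, which supplies the last assertion of~\ref{gapa}.

Next, we show that Conjecture~\ref{conj} fails in its entire range.

\begin{theorem}\label{thm:counter}
For all $k>\ell\ge3$, there is a $k$-graph $F$ with $\pi_\ell(F)=0$ that has no $\ell$-vanishing order.
\end{theorem}

Thus, for $\ell<k$, zero $\ell$-degree Tur\'an density forces an $\ell$-vanishing order exactly when $\ell\le2$. It always forces an $(\ell+1)$-vanishing order~\cite{ADLY}, and Theorem~\ref{thm:counter} shows that this is best possible for $\ell\ge3$.

Finally, the conclusion of Theorem~\ref{thm:ADLY} holds far above the doubly exponential threshold.

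\begin{theorem}\label{thm:poly}
For every $k\ge3$ there is $c_k>0$ such that every $m$-vertex $k$-graph $F$ with $\pi_2(F)<c_km^{-(k-2)}$ has a $2$-vanishing order.
\end{theorem}

The constants in the earlier proofs give the exponent $6(k-2)$ for $k\ge4$~\cite{ADLY} and the exponent $2$ for $k=3$~\cite{DLWY}, in place of $k-2$.

\subsection{Proof idea}

For Theorem~\ref{thm:gap}\ref{gapa}, we construct a host in which every edge has $s$ vertices that record the recent history of the other $\ell$. The records are trees of bounded depth with a fresh mark at the root. This device, and the idea of merging classes at the price of one level of depth, are due to Yang, Fang and Chen~\cite{YFC}. Lin and Zhou~\cite{LZ} added roles and pair colors, and assigned trees to pairs as well, which leads to depth of order $m^2$. We give pairs only boundedly many colors, and we merge classes of edges instead of classes of vertices. Depth $\lfloor m/s\rfloor+1$ then suffices.

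Part~\ref{gapb} rests on a fact about digraphs. If every two vertices have more than a $2^{-2^d}$ fraction of all vertices as common out-neighbors, then there is a closed walk of length $2d$. We design an eight-edge gadget whose output lies in a higher layer than its input in every suitably normalized layering, so that a cycle of gadgets has positive density. In any host, the gadget defines a digraph on pairs of vertices in which every two inputs have many common outputs. The cycle therefore appears at doubly exponentially small degree. Passing from one pair to the next through a common link is an idea from the zycles of Piga and Sch\"ulke~\cite{PS}. The new feature is that the gadget can serve two arbitrary inputs at once.

For Theorem~\ref{thm:counter}, an edge can trap a new vertex between two given ones, and Ramsey's theorem lets us trap the same $s$ vertices in $s+1$ disjoint intervals. For Theorem~\ref{thm:poly}, we place vertices on circles and cut each circle at a gap, as in~\cite{ADLY,DLLWY,DLWY}. Random tags on pairs replace the design and the sparsification of~\cite{ADLY}, and a linear equation replaces the random arcs.

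\medskip
\noindent\textbf{Notation.} We write $X^{(t)}$ for the family of $t$-subsets of $X$. A \emph{homomorphism} between $k$-graphs is a map of vertices that sends every edge onto an edge. Two distinct vertices $x,x'$ of a $k$-graph are \emph{twins} if $T\cup\{x\}$ and $T\cup\{x'\}$ are both edges for some $(k-1)$-set $T$.

\section{Hypergraphs without vanishing orders: Proof of Theorem~\ref{thm:counter}}

Fix $k>\ell\ge3$, and put $t=s+1$ and $N=(3t-1)^2+1$. We build $F$ from the vertex set $[N]$ in two steps.
\begin{itemize}
\item For each $T\in[N]^{(3)}$, add a set $B_T$ of $k-3$ new vertices and the edge $T\cup B_T$. Let $S_T$ be the $\ell$-set consisting of $\min T$, $\max T$ and $\ell-2$ fixed vertices of $B_T$.
\item For each $Q\in[N]^{(3t)}$, split $Q$ into $t$ triples $T_1,\dots,T_t$ of consecutive elements of $Q$. Add a set $Z_Q$ of $s$ new vertices and the $t$ edges $S_{T_i}\cup Z_Q$.
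\end{itemize}

\begin{claim}
$F$ has no $\ell$-vanishing order.
\end{claim}

\begin{poc}
Suppose that $\sigma$ is such an order. By the Erd\H{o}s--Szekeres theorem, there is $Q\in[N]^{(3t)}$ on which $\sigma$ is the natural order or its reverse. Let $T=\{a<b<c\}$ be one of the $t$ triples of $Q$. Each vertex of $S_T$ has the same position in $T\cup B_T$ as in $S_T\cup Z_Q$. Hence these two edges have equally many vertices outside $S_T$ that lie between $a$ and $c$ under $\sigma$. The first edge has one, namely $b$, so some vertex of $Z_Q$ lies between $a$ and $c$. The $t$ triples span disjoint intervals of $\sigma$, which contradicts $|Z_Q|=t-1$.
\end{poc}

\begin{claim}
$\pi_\ell(F)=0$.
\end{claim}

\begin{poc}
Given $\varepsilon\in(0,1)$, let $R=\lceil4t/\varepsilon\rceil$ and $\eta=\varepsilon/\bigl(4\binom Rt\bigr)$. By Ramsey's theorem, there is $M$ such that every red--blue coloring of $[M]^{(3t)}$ has a red set of size $N$ or a blue set of size $3R$. Let $H$ be a $k$-graph on $[n]$ with $\delta_\ell(H)\ge\varepsilon\binom{n-\ell}{s}$, where $n$ is large.

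As $\ell\ge3$, every triple lies in $\Omega(n^{k-3})$ edges. So we can greedily choose pairwise disjoint sets $B_T\subseteq[n]\setminus[M]$, for $T\in[M]^{(3)}$, with $T\cup B_T\in E(H)$. Define $S_T$ as above. Color $Q\in[M]^{(3t)}$ red if its triples $T_1,\dots,T_t$ satisfy
\[
\Bigl|\bigcap_{i=1}^tL_H(S_{T_i})\Bigr|\ge\eta\binom ns,
\]
and blue otherwise.

Split any $3R$-subset of $[M]$ into $R$ consecutive triples. Each of the corresponding $R$ links has at least $\frac\varepsilon2\binom ns$ members. If $\beta$ is the proportion of $s$-sets that lie in at least $t$ of these links, then $R\varepsilon/2\le\beta R+t$, so $\beta\ge\varepsilon/4$. Hence some $t$ of the triples form a red set $Q$, and there is no blue set of size $3R$.

We thus obtain a red set of size $N$. Only $O(n^{s-1})$ of the $s$-sets meet a given bounded set, so the sets $Z_Q$ can be chosen greedily to complete a copy of $F$.
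\end{poc}

The two claims prove Theorem~\ref{thm:counter}.

\section{Locally layered hypergraphs: Proof of Theorem~\ref{thm:gap}\ref{gapa}}

We prove the following statement, in which one host serves all small $k$-graphs at once.

\begin{theorem}\label{thm:host}
For all $k>\ell\ge2$ there is $C=C(k)$ such that, for every $m\ge1$ and all large $n$, some $n$-vertex $k$-graph $H$ has the following properties.
\begin{enumerate}[label=\rm(\textbf{A\arabic*})]
\item\label{A1} $\delta_\ell(H)\ge2^{-Cm\ell^{m/s}}\binom{n-\ell}{s}$.
\item\label{A2} Every subhypergraph of $H$ on at most $m$ vertices has an $s$-layered coloring.
\end{enumerate}
\end{theorem}

If $F$ is as in Theorem~\ref{thm:gap}\ref{gapa}, then $F\subseteq H$ for large $n$ by~\ref{A1}. So $F$ has an $s$-layered coloring by~\ref{A2}, and $\pi_\ell(F)=0$ by Theorem~\ref{thm:LZ}.

\subsection{A probabilistic tool}

\begin{lemma}\label{lem:conc}
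Let the vertices and pairs of an $n$-set $V$ receive independent random colors. Fix $S\subseteq V$ and condition on the colors inside $S$. Let $Y$ count the sets $R\in(V\setminus S)^{(s)}$ for which an event $E_R$ occurs, where $E_R$ depends only on the colors inside $S\cup R$. Then $\mathbb P(Y\le\mathbb EY-\eta n^s)\le e^{-2\eta^2n}$ for every $\eta>0$.
\end{lemma}

\begin{proof}
Order $V\setminus S$. To each $v\in V\setminus S$ assign the block consisting of its color and the colors of the pairs joining $v$ to $S$ or to earlier vertices. The blocks are independent. Changing the block of $v$ affects only sets $R$ containing $v$, so it changes $Y$ by at most $n^{s-1}$. The bounded differences inequality~\cite{McD} gives the result.
\end{proof}

\subsection{The construction}

Let $D=\lfloor m/s\rfloor+1$. Let $W$ be the set of words of length at most $D$ over $[\ell]$, including the empty word $\varnothing$, and put $q=|W|<\ell^{D+1}$. Set
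\[
\mathcal P=[s]^\ell\times\bigl([k]^{(2)}\bigr)^{\binom\ell2}.
\]
A \emph{tree} is a map $\tau:W\to[q]\times\mathcal P$, and the first coordinate of $\tau(w)$ is the \emph{stamp} of $w$. Let $\mathcal T$ be the set of all trees.

Independently and uniformly at random, give each $v\in[n]$ a tree $\tau_v\in\mathcal T$ and a role $\rho(v)\in[s]$, and give each pair $uv$ a color $\chi(uv)\in[k]^{(2)}$. The \emph{pattern} of an $\ell$-set $S=\{x_1<\dots<x_\ell\}$ is
\[
P(S)=\bigl((\rho(x_i))_{i\le\ell},\ (\chi(x_ix_j))_{i<j\le\ell}\bigr)\in\mathcal P.
\]
Define a tree $\tau_S$ by
\begin{equation}\label{eq:tree}
\tau_S(iw)=\tau_{x_i}(w)\quad\text{for }i\in[\ell]\text{ and }|w|\le D-1,\qquad\tau_S(\varnothing)=(\gamma,P(S)),
\end{equation}
where $\gamma$ is the least element of $[q]$ that is not the stamp of any of the $q-1$ nonempty words in $\tau_S$.

A $k$-set is an edge of $H$ if it can be listed as $x_1,\dots,x_k$ so that $x_1<\dots<x_\ell$ and, with $S=\{x_1,\dots,x_\ell\}$,
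\begin{equation}\label{eq:edge}
\tau_{x_j}=\tau_S,\qquad\rho(x_j)=j-\ell,\qquad\chi(x_ix_j)=\{i,j\}\qquad\text{for all }j>\ell\text{ and }i<j.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:host}}

\noindent\textbf{Verifying~\ref{A1}.}
Fix an $\ell$-set $S$ and condition on the random choices inside it. Any $s$-set outside $S$, listed increasingly as $x_{\ell+1},\dots,x_k$, satisfies~\eqref{eq:edge} with probability
\[
p=(s|\mathcal T|)^{-s}\binom k2^{\binom\ell2-\binom k2}.
\]
By Lemma~\ref{lem:conc} and a union bound over $S$, we have $\delta_\ell(H)\ge\frac p2\binom{n-\ell}{s}$ with high probability. Since $|\mathcal T|=(q|\mathcal P|)^q$ and $q<\ell^{m/s+2}$, we have $\log_2(2/p)=O_k(m\ell^{m/s})$, as required.

\medskip
\noindent\textbf{Verifying~\ref{A2}.}
Let $F\subseteq H$ have at most $m$ vertices and, without loss of generality, at least one edge. For each $e\in E(F)$, fix a listing $x_1(e),\dots,x_k(e)$ as in~\eqref{eq:edge}. Call the first $\ell$ vertices the \emph{base} of $e$ and the last $s$ vertices its \emph{head}. Write $\tau_e$ for the common tree of the head vertices.

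Call an equivalence relation on $E(F)$ with $c$ classes \emph{coherent} if $c\le D-1$ and the trees of equivalent edges agree on all words of length at most $c+1$. Edges with different trees have disjoint heads, so at most $\lfloor m/s\rfloor=D-1$ trees $\tau_e$ occur. Hence equality of trees is coherent. Choose a coherent relation $\approx$ whose number $c$ of classes is as small as possible.

Let $\sim$ be the smallest equivalence relation on $V(F)$ with the following property: whenever $e\approx f$ (including $e=f$), we have $x_i(e)\sim x_i(f)$ for all $i\le\ell$, and all head vertices of $e$ and $f$ are equivalent. By coherence and~\eqref{eq:tree}, the trees of equivalent vertices agree on all words of length at most $c$. For a $\sim$-class $K$ and $|w|\le c$, denote the common value by $\tau_K(w)$. Let $K(e)$ be the class containing the head of $e$.

\begin{claim}\label{cl:heads}
$K(e)=K(f)$ if and only if $e\approx f$.
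\end{claim}

\begin{poc}
If $e\approx f$, then $K(e)=K(f)$ by definition. Suppose that $K(e)=K(f)$ but $e\not\approx f$. Then $\tau_e$ and $\tau_f$ agree on all words of length at most $c$. Merging the $\approx$-classes of $e$ and $f$ gives a coherent relation with $c-1$ classes, a contradiction.
\end{poc}

Form a digraph on the $\sim$-classes, with loops allowed, by drawing an arc from $K(e)$ to the class of $x_i(e)$ for every edge $e$ and every $i\le\ell$.

\begin{claim}
This digraph has no directed cycle.
\end{claim}

\begin{poc}
Only $c$ classes have outgoing arcs, so a directed cycle $K_0,K_1,\dots,K_L=K_0$ has length $1\le L\le c$. By~\eqref{eq:tree}, for each $j\in[L]$ there is $i_j\in[\ell]$ such that $\tau_{K_{j-1}}(i_jw)=\tau_{K_j}(w)$ whenever $|w|\le c-1$. Therefore
\[
\tau_{K_0}(i_1i_2\dots i_L)=\tau_{K_1}(i_2\dots i_L)=\dots=\tau_{K_L}(\varnothing)=\tau_{K_0}(\varnothing).
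\]
But $K_0=K(e)$ for some edge $e$, and the stamp of $\varnothing$ in $\tau_e$ differs from all its other stamps. This is a contradiction.
\end{poc}

Number the classes injectively so that every arc goes from a larger number to a smaller one, and let $\lambda(v)$ be the number of the class of $v$. Keep $\rho$ and $\chi$ from the construction. Order $V(F)$ lexicographically by labels, breaking ties by the order of $[n]$. Then~\ref{L1} holds. The head of an edge lies in a single layer, above all vertices of its base, so~\eqref{eq:edge} gives~\ref{L2} and~\ref{L4}.

For~\ref{L3}, let $e$ and $f$ have the same highest layer. Then $e\approx f$ by Claim~\ref{cl:heads}, so the bijection $x_i(e)\mapsto x_i(f)$ preserves $\lambda$. Since $\tau_e(\varnothing)=\tau_f(\varnothing)$, the two bases have the same pattern. Together with~\eqref{eq:edge}, this shows that the bijection preserves $\rho$ and $\chi$. Two vertices of an edge with equal labels both lie in its base, where the tie is broken according to the index $i$. So the bijection also preserves the order, and~\ref{L3} follows. \qed

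\section{Cycles of gadgets: Proof of Theorem~\ref{thm:gap}\ref{gapb}}

We first treat $\ell=2$, so that $s=k-2$. The \emph{gadget} $G$ has ten vertices $x,x',y,y',u,v,w,w',z,z'$, together with disjoint sets $A_1,\dots,A_4$ of $k-3$ further vertices each and a set $T$ of $k-1$ further vertices. Its eight edges are
\[
\begin{array}{ll}
\{x,x',u\}\cup A_1,&\{y,y',v\}\cup A_2,\\[2pt]
\{y\}\cup T,&\{y'\}\cup T,\\[2pt]
\{u,v,w\}\cup A_3,&\{u,v,w'\}\cup A_3,\\[2pt]
\{w,w',z\}\cup A_4,\qquad&\{w,w',z'\}\cup A_4.
\end{array}
\]
We call $(x,x')$ its \emph{input} and $(z,z')$ its \emph{output}. Let $F_d$ be obtained from $2d$ disjoint copies of $G$, arranged in a cycle, by identifying the output of each copy with the input of the next. As $G$ has $5k-3$ vertices, $F_d$ has $10(k-1)d$ vertices. In every copy of $G$, each of $\{x,x'\}$, $\{y,y'\}$ and $\{w,w'\}$ is a pair of twins of $F_d$. For the input, this is witnessed by the preceding copy.

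\begin{theorem}\label{thm:Fd}
For all $k\ge3$ and $d\ge1$, we have $0<\pi_2(F_d)\le2^{-2^{d-1}}$.
\end{theorem}

\subsection{The density is positive}

We first normalize the labels. The case $s=1$ of the next lemma is the relabelling argument of~\cite{DLLWY,YFC}, which we include for completeness.

\begin{lemma}\label{lem:twins}
Let $\ell=2$, and let $F$ have an $s$-layered coloring. Then $V(F)$ can be given labels $(\lambda,\rho)\in\mathbb N\times[s]$ with the following properties.
\begin{enumerate}[label=\rm(\textbf{B\arabic*})]
\item\label{B1} Every edge consists of a \emph{base} of two vertices and a \emph{head} of $s$ vertices. The head vertices have distinct roles and lie in one layer, which is higher than the layers of both base vertices.
\item\label{B2} Edges whose heads lie in the same layer have the same multiset of labels.
\item\label{B3} Twins have equal labels.
\end{enumerate}
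\end{lemma}

\begin{proof}
The given labels satisfy~\ref{B1} and~\ref{B2}. Among all labellings with these two properties, choose one with the fewest layers. Let $e=T\cup\{x\}$ and $f=T\cup\{x'\}$ be edges. If both heads meet $T$, then both lie in the layer $\max\lambda(T)$, so $x$ and $x'$ have equal labels by~\ref{B2}. This settles the case $s\ge2$.

Let $s=1$, so that labels are just layers, and suppose that $a=\lambda(x)>\lambda(x')=b$. By~\ref{B2}, the heads of $e$ and $f$ lie in different layers. Hence $a>\max\lambda(T)$, so $x$ is the head of $e$ and all layers in $f$ are below $a$. Move every vertex of layer $a$ to layer $b$. Edges with head below $a$ are unchanged. Edges with head in layer $a$ acquire the multiset of labels of $f$. Edges with head above $a$ keep their head and its layer, and equal multisets among them remain equal. So~\ref{B1} and~\ref{B2} hold with fewer layers, a contradiction.
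\end{proof}

\begin{lemma}\label{lem:positive}
$\pi_2(F_d)>0$.
\end{lemma}

\begin{proof}
Otherwise $F_d$ has an $s$-layered coloring by Theorem~\ref{thm:gap}\ref{gapa}, and we may label it as in Lemma~\ref{lem:twins}. The label of a head vertex occurs only once in its edge. So if an edge contains two twins, they form its base.

Consider one copy of $G$. The edges $\{x,x',u\}\cup A_1$ and $\{y,y',v\}\cup A_2$ have bases $\{x,x'\}$ and $\{y,y'\}$. In particular, $\lambda(u)>\lambda(x)$. We show that $\lambda(w)\ge\lambda(x)$ by examining the edge $e=\{u,v,w\}\cup A_3$.
\begin{itemize}
\item Suppose that $u$ is in the head of $e$. By~\ref{B2}, both base vertices of $e$ lie in layer $\lambda(x)$, so $\lambda(w)\ge\lambda(x)$.
\item Suppose that $u$ is in the base of $e$ and $v$ is in its head. By~\ref{B2}, both base vertices of $e$ lie in layer $\lambda(y)$. One of them is $u$, so $\lambda(w)\ge\lambda(u)>\lambda(x)$.
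\item Suppose that $\{u,v\}$ is the base of $e$. Then $w$ is in the head, so $\lambda(w)>\lambda(u)>\lambda(x)$.
\end{itemize}
Finally, the twins $w,w'$ form the base of $\{w,w',z\}\cup A_4$, and hence $\lambda(z)>\lambda(w)\ge\lambda(x)$. Thus the layer strictly increases from the input to the output of every copy of $G$. This is impossible around a cycle.
\end{proof}

\subsection{The density is small}

The halving step in the next lemma is the standard argument for dominating sets in tournaments; see Erd\H{o}s~\cite{Erdos63}. Digraphs of large girth in which all small sets are dominated were studied in~\cite{AHLNVW}.

\begin{lemma}\label{lem:digraph}
Let $d\ge1$, and let $\Gamma$ be a digraph, with loops allowed, on a finite nonempty set $\Omega$. Suppose that every two vertices, not necessarily distinct, have more than $2^{-2^d}|\Omega|$ common out-neighbors. Then $\Gamma$ has a closed walk of length exactly $2d$.
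\end{lemma}

\begin{proof}
Let $N_j(X)$ be the set of endpoints of walks of length exactly $j$ starting at $X$. For every $j\ge1$ and all $X_1,\dots,X_{2^j}\in\Omega$, we have
\begin{equation}\label{eq:common}
\Bigl|\bigcap_{i=1}^{2^j}N_j(X_i)\Bigr|>2^{-2^d}|\Omega|.
\end{equation}
Indeed, the case $j=1$ is the hypothesis. For $j>1$, use induction to pick a common endpoint of walks of length $j-1$ for each half of the sequence, and take the common out-neighbors of these two endpoints.

Suppose that there is no closed walk of length $2d$. Then $Z\in N_d(X)$ and $X\in N_d(Z)$ never both hold, even for $X=Z$. By averaging, every nonempty $U\subseteq\Omega$ contains a vertex $X$ with $|U\cap N_d(X)|\le|U|/2$. Start with $U=\Omega$ and replace $U$ by such a set $U\cap N_d(X)$ a total of $2^d$ times, taking $X$ arbitrary if $U$ is empty. The chosen vertices contradict~\eqref{eq:common} with $j=d$.
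\end{proof}

We also need invariance under blowups. The $t$-blowup of a $k$-graph replaces each vertex by $t$ copies and each edge by a complete $k$-partite $k$-graph. The density of a family is defined by forbidding all of its members.

\begin{lemma}[Lo and Markstr\"om~\cite{LM}]\label{lem:blowup}
If $\mathcal F$ is a finite family of $k$-graphs and $\mathcal F(t)$ is the family of their $t$-blowups, then $\pi_\ell(\mathcal F(t))=\pi_\ell(\mathcal F)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Fd}]
By Lemma~\ref{lem:positive}, only the upper bound remains. Fix $\varepsilon>2^{-2^{d-1}}$, and let $H$ be an $n$-vertex $k$-graph with $\delta_2(H)\ge\varepsilon\binom{n-2}{k-2}$, where $n$ is large. We show that there is a homomorphism from $F_d$ to $H$. This suffices: $F_d$ is contained in the $|V(F_d)|$-blowup of each of its homomorphic images, so Lemma~\ref{lem:blowup}, applied to the family of these images, gives $\pi_2(F_d)\le\varepsilon$.

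Put $h=\varepsilon(n-k+1)$. For every pair $P$ of vertices, summing over the $(k-3)$-sets $A$ disjoint from $P$ gives
\[
\sum_A|L_H(P\cup A)|=(k-2)|L_H(P)|\ge h\binom{n-2}{k-3}.
\]
Hence
\begin{equation}\label{eq:star}
\text{for every pair $P$, some $(k-1)$-set $P\cup A$ lies in at least $h$ edges.}
\end{equation}

Let $\Omega$ be the set of ordered pairs of twins in $H$. It is nonempty by~\eqref{eq:star}. Define a digraph $\Gamma$ on $\Omega$ by drawing an arc from $X$ to $Z$ if some homomorphism from $G$ to $H$ sends the input to $X$ and the output to $Z$.

Let $X=(x,x')$ and $Y=(y,y')$ be any elements of $\Omega$. Choose edges $\{x,x',u\}\cup A_1$ and $\{y,y',v\}\cup A_2$ of $H$ with $u\ne v$, which is possible as $n$ is large. By~\eqref{eq:star}, there are a set $A_3$ and distinct vertices $w,w'$ such that $\{u,v,w\}\cup A_3$ and $\{u,v,w'\}\cup A_3$ are edges. By~\eqref{eq:star} again, some $(k-1)$-set $\{w,w'\}\cup A_4$ is completed to an edge by at least $h$ vertices.

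Any two distinct such vertices form a pair $Z=(z,z')\in\Omega$. The chosen edges, together with two edges witnessing that $y$ and $y'$ are twins, give an arc from $X$ to $Z$. Since $x$ and $x'$ are twins as well, exchanging $(x,x',u,A_1)$ with $(y,y',v,A_2)$ gives an arc from $Y$ to $Z$. As $\varepsilon^2>2^{-2^d}$, the number of common out-neighbors of $X$ and $Y$ is at least
\[
h(h-1)>2^{-2^d}n^2\ge2^{-2^d}|\Omega|.
\]
By Lemma~\ref{lem:digraph}, $\Gamma$ has a closed walk of length $2d$. The homomorphisms given by its arcs combine to a homomorphism from $F_d$ to $H$.
\end{proof}

\subsection{All values of $\ell$}

The \emph{suspension} $\mathcal S_F$ of a $(k-1)$-graph $F$ is the $k$-graph obtained by adding one new vertex to all edges.

\begin{lemma}[\cite{ADLY}]\label{lem:susp}
Let $2\le\ell<k$ and let $F$ be a $(k-1)$-graph. Then $\pi_\ell(\mathcal S_F)\le\pi_{\ell-1}(F)$, and $\pi_\ell(\mathcal S_F)=0$ if and only if $\pi_{\ell-1}(F)=0$.
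\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}\ref{gapb}]
Take the $(s+2)$-uniform version of $F_d$ and suspend it $\ell-2$ times. The result is a $k$-graph $F$ on $10(s+1)d+\ell-2$ vertices. Theorem~\ref{thm:Fd} and Lemma~\ref{lem:susp} give $0<\pi_\ell(F)\le2^{-2^{d-1}}$.
\end{proof}

\section{Locally $2$-vanishing hypergraphs: Proof of Theorem~\ref{thm:poly}}

Here again $\ell=2$ and $s=k-2$. Theorem~\ref{thm:poly} is immediate from the following construction.

\begin{theorem}\label{thm:circle}
For every $k\ge3$ there is $c_k>0$ such that, for every $m\ge k$, there are arbitrarily large $k$-graphs $H$ with the following properties.
\begin{enumerate}[label=\rm(\textbf{C\arabic*})]
\item\label{C1} $\delta_2(H)\ge c_km^{-(k-2)}|V(H)|^{k-2}$.
\item\label{C2} Every subhypergraph of $H$ on at most $m$ vertices has a $2$-vanishing order.
\end{enumerate}
\end{theorem}

\begin{proof}
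Put $r=m+1$ and let $q$ be large. Take disjoint copies $V_1,\dots,V_{k-1}$ of $\mathbb Z_{rq}$, which we call \emph{parts}. Divide each part into $r$ consecutive \emph{cells} of size $q$, and let $\theta(v)\in\mathbb Z_r$ be the index of the cell of $v$.

Independently and uniformly, give each pair of vertices in different parts a \emph{tag} from $[k-1]\times\{+,-,0\}$. The two coordinates are its \emph{type} and its \emph{sign}. Then make one correction: if $xy$ has tag $(i,0)$, where $x\in V_i$ and $\theta(y)=2\theta(x)$, change the tag to $(i,+)$.

An edge of $H$ of \emph{type $i$} consists of two vertices $a,a'\in V_i$ and one vertex $b_j\in V_j$ for each $j\ne i$. We require that all its pairs other than $aa'$ have type $i$, and that one of the following holds.
\begin{itemize}
\item \emph{Near edge:} $a'-a\in\{1,\dots,q\}$ in $\mathbb Z_{rq}$, every pair $ab_j$ has sign $+$, and every pair $a'b_j$ has sign $-$.
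\item \emph{Far edge:} $\theta(a)\ne\theta(a')$, $\theta(b_j)=\theta(a)+\theta(a')$ for every $j\neq i$, and all pairs $ab_j$ and $a'b_j$ have sign $0$.
\end{itemize}

\noindent\textbf{Verifying~\ref{C1}.}
Fix a pair $xy$ and condition on its tag, if it has one. A \emph{candidate} is a $k$-set containing $xy$ that satisfies the conditions on the vertices of a near or far edge, in a way consistent with this tag. There are at least $q^s$ candidates in each of the following cases.
\begin{itemize}
\item If $x,y$ lie in the same cell of one part, use near edges with arbitrary $b_j$.
\item If $x,y$ lie in different cells of one part, use far edges. Each $b_j$ has $q$ choices.
\item If $xy$ has type $i$ and $x,y\notin V_i$, use near edges. There are $rq^2$ choices for $(a,a')$, and the remaining $s-2$ vertices are arbitrary.
\item If $xy$ has tag $(i,+)$ or $(i,-)$ and $x\in V_i$, use near edges with $x=a$ or $x=a'$, respectively. The second vertex in $V_i$ has $q$ choices, and the remaining $s-1$ vertices are arbitrary.
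\item If $xy$ has tag $(i,0)$ and $x\in V_i$, use far edges. The second vertex in $V_i$ is taken from the cell $\theta(y)-\theta(x)$, which differs from $\theta(x)$ by the correction. Each of the remaining $s-1$ vertices has $q$ choices.
\end{itemize}
In a far candidate, $\theta(b_j)$ differs from both $2\theta(a)$ and $2\theta(a')$, so the correction does not affect the required tags. Hence each candidate is an edge with probability at least $p=(3k)^{-\binom k2}$. By Lemma~\ref{lem:conc} and a union bound, $\delta_2(H)\ge pq^s/2$ with high probability. Since $|V(H)|=(k-1)rq\le2kmq$, this gives~\ref{C1} with $c_k=\frac p2(2k)^{-s}$.

\medskip
\noindent\textbf{Verifying~\ref{C2}.}
Let $F\subseteq H$ have at most $m$ vertices. As $r>m$, every part has a cell that misses $F$. Order each part along its circle, starting from such a cell, and put $V_1<\dots<V_{k-1}$.

In an edge of type $i$, the two vertices of $V_i$ have positions $i$ and $i+1$, and the position of $b_j$ depends only on $i$ and $j$. Also, all edges containing a given pair have the same type $i$. So we need only consider a pair $xy$ of type $i$ with $x\in V_i$ and $y\notin V_i$. We must show that, in the edges of $F$ containing $xy$, the second vertex $x'\in V_i$ is always on the same side of $x$.

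If $xy$ has sign $+$, then $x'-x\in\{1,\dots,q\}$. The forward arc from $x$ to $x'$ has fewer than $q$ interior points, so it cannot pass over the empty cell, and $x'$ comes after $x$. If the sign is $-$, then $x'$ comes before $x$ for the same reason. If the sign is $0$, then $x'$ lies in the fixed cell $\theta(y)-\theta(x)\ne\theta(x)$, all of which is on one side of $x$. So the order is $2$-vanishing.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:gap} gives
\[
\frac1{10(k-\ell+1)}-o(1)\le\frac{\log_2\log_2\bigl(1/g_{k,\ell}(m)\bigr)}{m}\le\frac{\log_2\ell}{k-\ell}+o(1)\qquad\text{as }m\to\infty.
\]
For $\ell=2$, the two constants differ by a factor of at most $20$ in every uniformity. We have not determined the exact constant.

\begin{problem}
Does the middle expression converge, and if so, to what limit?
\end{problem}

For $k=3$, Theorem~\ref{thm:circle} is sharp up to a logarithmic factor. Indeed, let $m$ be large, and let $H$ be a $3$-graph on $n\ge m$ vertices with $\delta_2(H)\ge\frac{20\ln m}{m-2}(n-2)$. By the Chernoff bound for the hypergeometric distribution, a random $m$-set induces minimum $2$-degree at least $2$ with positive probability. Such a $3$-graph has no $2$-vanishing order~\cite{ADLY,DLWY}. A host designed to avoid one particular $F$ might do better, however, and we do not know whether Theorem~\ref{thm:poly} is sharp.

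\begin{problem}
Determine the order of the smallest value of $\pi_2(F)$ among $m$-vertex $k$-graphs $F$ with no $2$-vanishing order.
\end{problem}

\end{document}
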